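\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\DeclareMathOperator{\Res}{Res}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Resultants and Mirrors of\\ Fano Toric Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For all $n\geq 1$, we construct an $n$-dimensional Landau--Ginzburg mirror of every $n$-dimensional log canonical Fano hypersurface $X$ in a weighted projective space. The construction also applies to nef hypersurfaces in a toric orbifold $\PP$ with $-K_\PP-X$ ample. It needs neither a nef partition nor a section of $-K_X$. The equation of the mirror is a resultant, which reduces to the linear equation of Givental and Hori--Vafa when there is a nef partition. For the Johnson--Koll\'ar series of del Pezzo surfaces the resultant leads to the hyperelliptic pencil of Corti and Gugiatti, and it gives equations for mirrors of all $22$ sporadic families. For two of these families we prove that the hypergeometric local system is not the whole of $H^1$ of any pencil of curves.
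\end{abstract}

\tableofcontents

\section{Introduction}

The statements come first. They are followed by a comparison with earlier work, an outline of the method, and an account of what remains open.

\subsection{Results}
\label{sec:results}

Let $X=X_d\subset\PP(a_1,\dots,a_N)$ be an anticanonical hypersurface, so that $d=\sum a_i-1$. Its regularised $I$-function is
\begin{equation}
\label{eq:Iw}
\widehat I_X(\alpha)=\sum_{j=0}^\infty\frac{(dj)!\,j!}{(a_1j)!\cdots(a_Nj)!}\,\alpha^j .
\end{equation}
The analytic continuations of this function span an irreducible hypergeometric local system $\HH_X^{\rm red}$. The main theorem of Corti and Gugiatti \cite{CG} concerns the surfaces $X_{8k+4}\subset\PP(2,2k+1,2k+1,4k+1)$. It writes $\widehat I_X$ as a period of an explicit pencil of curves, whose $H^1$ is $\HH_X^{\rm red}$. This raises two questions.

\begin{que}
\label{q1}
Does every quasismooth Fano weighted hypersurface have a Landau--Ginzburg (LG) mirror of its own dimension? If so, what is its equation?
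\end{que}

\begin{que}
\label{q2}
In the anticanonical case, can one always arrange that $\HH_X^{\rm red}$ is the whole middle cohomology of the fibres, at least when $X$ is a surface?
\end{que}

The answer to Question~\ref{q1} is yes, and we give it for toric hypersurfaces. Let $\PP$ be a projective toric orbifold of dimension $n+1\geq2$. It is given by a complete simplicial fan and by nonzero vectors $v_1,\dots,v_N\in\ZZ^{n+1}$, one on each ray and not necessarily primitive. Write $x_i$ for the Cox coordinates and $D_i=(x_i=0)$. Let $L=\sum l_iD_i$ with $l_i\in\ZZ$, and assume throughout that
\begin{equation}
\label{eq:fano}
L\ \text{is nef and not numerically trivial},\qquad A=-K_\PP-L=\sum(1-l_i)D_i\ \text{is ample}.
\end{equation}
For a weighted projective space this only says that $0<d<\sum a_i$. The regularised $I$-function of $X\in|L|$ is
\begin{equation}
\label{eq:I}
\widehat I_X(\alpha)=\sum_{\beta}\frac{(L\cdot\beta)!\,(A\cdot\beta)!}{\beta_1!\cdots\beta_N!}\,\alpha^{A\cdot\beta}.
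\end{equation}
The sum is over $\beta\in\ZZ_{\geq0}^N$ with $\sum\beta_iv_i=0$, and $L\cdot\beta=\sum l_i\beta_i$, $A\cdot\beta=\sum(1-l_i)\beta_i$.

\begin{dfn}
A \emph{fractional nef partition} of order $r\geq1$ is a list $x^{e_1},\dots,x^{e_r}$ of monomials of class $L$, repetitions allowed, whose product divides $(x_1\cdots x_N)^r$.
\end{dfn}

Given such a list, write $e_k=(e_{k1},\dots,e_{kN})$ and put
\begin{equation}
\label{eq:G}
G(\xi;t)=t_1\cdots t_r-\sum_{i=1}^N\xi_i\,t_1^{e_{1i}}\cdots t_r^{e_{ri}}.
\end{equation}
This polynomial has degree at most $r$ in $t$. With $\one=(1,\dots,1)$, expand $G(\xi;\one+b)=\sum_{j=0}^rG_j(\xi;b)$, where $G_j$ is homogeneous of degree $j$ in $b=(b_1,\dots,b_r)$. Let
\[
R(\xi)\in\ZZ[\xi_1,\dots,\xi_N]
\]
be the resultant of the $r$ forms $G_1,\dots,G_r$ in the $r$ variables $b$. For $\kappa,\alpha\in\CC^\times$, consider the reduced subvariety
\begin{equation}
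\label{eq:Y}
\Bigl(R(\xi)=0,\quad \kappa\alpha\,(\xi_1+\dots+\xi_N-1)=1\Bigr)\subset(\CC^\times)^{n+1},
\qquad \xi_i=\kappa^{l_i-1}y^{v_i},
\end{equation}
where $y_1,\dots,y_{n+1}$ are the coordinates on the torus. LG models and the condition on singularities are recalled in Section~\ref{sec:notion}.

\begin{thm}[Main Theorem]
\label{thm:main}
Assume \eqref{eq:fano} and let $X\in|L|$.
\begin{enumerate}[(A)]
\item If $X$ is log canonical, for instance quasismooth, then there is a fractional nef partition.
\item Choose any fractional nef partition. For all but finitely many $\kappa$ there is an LG model $(Y,w,\omega,\gamma)$ of dimension $n$ with
\[
\widehat I_X(\alpha)=\int_{\gamma_\alpha}\omega_\alpha .
\]
The morphism $w$ is smooth and projective over a Zariski open set $U\subset\CC^\times$, and its fibre over $\alpha\in U$ is a nonsingular projective model of \eqref{eq:Y}.
\end{enumerate}
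\end{thm}

\begin{rem}
For $r=1$ the monomial is $\prod_{i\in J}x_i$ for some subset $J$, so we have a nef partition in the usual sense. Then $R=1-\sum_{i\in J}\xi_i$, and \eqref{eq:Y} is the mirror of Givental and Hori--Vafa \cite{Giv,HV}.
\end{rem}

\begin{cor}
\label{cor}
Every quasismooth anticanonical hypersurface $X\subset\PP(a_1,\dots,a_{n+2})$ has a mirror in the sense of \cite{CG}. Its general fibres are models of
\[
\Bigl(R(\xi)=0,\quad \xi_1^{a_1}\cdots\xi_{n+2}^{a_{n+2}}=\alpha\,(\xi_1+\dots+\xi_{n+2}-1)=\kappa^{-1}\Bigr)\subset(\CC^\times)^{n+2},
\]
and over $U$ the local system $\HH_X^{\rm red}$ is a direct summand of $R^{n-1}w_\star\CC$.
\end{cor}

The main Theorem also weakens the hypothesis of Hori--Vafa for weighted complete intersections. That hypothesis is the case $r_1=\dots=r_c=1$ of the next statement.

\begin{thm}
\label{thm:ci}
Let $X_{d_1,\dots,d_c}\subset\PP(a_1,\dots,a_N)$ be a complete intersection of dimension $n=N-c-1\geq1$ and index $i_X=\sum a_i-\sum d_j>0$. Suppose that there are disjoint sets $J_1,\dots,J_c\subset\{1,\dots,N\}$ such that, for each $j$, some product of $r_j\geq1$ monomials of degree $d_j$ divides $\prod_{i\in J_j}x_i^{r_j}$. Then
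\[
\sum_{k=0}^\infty\frac{(i_Xk)!\,(d_1k)!\cdots(d_ck)!}{(a_1k)!\cdots(a_Nk)!}\,\alpha^{i_Xk}
\]
is the period of an LG model of dimension $n$.
\end{thm}

The answer to Question~\ref{q2} is no. Thus ``direct summand'' cannot be improved to ``isomorphic'' in Corollary~\ref{cor}, whatever mirror one chooses.

\begin{thm}
\label{thm:127}
Let $X$ be $X_{127}\subset\PP(11,29,39,49)$ or $X_{127}\subset\PP(13,23,35,57)$. There is no smooth projective family $w\colon Y\to U$ of connected curves, over a nonempty Zariski open set $U\subset\CC^\times$, with $R^1w_\star\CC\cong\HH_X^{\rm red}$.
\end{thm}

\subsection{Context and outline of the method}

The construction of \cite{Giv,HV} needs a nef partition. Przyjalkowski and Shramov \cite{PS} have shown that every \emph{smooth} well formed Fano weighted complete intersection has one. A nef partition produces a section of $A$, and for orbifolds such a section often does not exist. The surfaces of \cite{CG} are of this kind. They form the series in the classification of Johnson and Koll\'ar \cite{JK}. Some of the sporadic families of that classification are treated in Gugiatti's thesis \cite{Gug}, and Corti, Gugiatti and Rodriguez Villegas \cite{CGRV} obtain a mirror of $X_{18}\subset\PP(2,3,5,9)$ from a Prym construction.

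The natural starting point is the family $W_\alpha$ of Beukers, Cohen and Mellit \cite{BCM}, whose members have dimension $n+1$ rather than $n-1$. Rodriguez Villegas \cite{RV} showed that integrality of the coefficients of \eqref{eq:Iw} amounts to the vanishing of the geometric genus of $W_\alpha$. The generalised Hodge conjecture then predicts that the middle cohomology is supported on a divisor. For $n=2$ a Hodge structure of level one gives an abelian variety and hence curves, but this supplies no equation and has no analogue for $n\geq3$. The explicit reductions of dimension in \cite{BCM,CG,CGRV,GRV} use a special structure, such as a splitting of the factorial ratio or a fibration in quadrics or del Pezzo surfaces.

We show that the divisor $(R=0)$ always works. The central fact is Lemma~\ref{lem:field}: for a polynomial $h$ of degree at most $r$ in $r$ variables, a Grothendieck residue defines a divergence-free vector field $\theta$ with $\theta h=1$, regular wherever a resultant does not vanish. Consequently the form whose period is $\widehat I_X$ is exact away from $(R=0)$. This lowers the dimension by one. The divisor $(R=0)$ is covered by rational curves, and a slice across these curves lowers it by one more.

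The equations $G_1=\dots=G_{r-1}=0$ describe lines of maximal contact. Their use is an idea of Roitman \cite{Roi}, developed by Bloch, Esnault and Levine \cite{BEL}, and Lemma~\ref{lem:field} can be read as a de Rham version of it. Theorem~\ref{thm:ci} follows by convolution, as in \cite{BCM,GRV}. The proof of Theorem~\ref{thm:127} combines the signature computation of Beukers and Heckman \cite{BH} with the character argument used for Hodge classes on Fermat varieties of prime degree \cite{Ran}.

\subsection{Further questions}

Corti and Gugiatti ask for mirrors of the correct dimension for all toric complete intersections. We settle this for hypersurfaces, but in codimension $c\geq2$ we prove only Theorem~\ref{thm:ci}. In general one meets a polynomial of degree $r$ in $cr$ variables, and one needs exactness away from a subset of codimension $c$. This is of the same nature as the generalised Hodge conjecture in coniveau $c$ for projective hypersurfaces, which to our knowledge is open.

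Our variety $Y$ has an explicit equation, but $\omega$ and $\gamma$ come from Hodge theory, and $w$ may have singular fibres where $\HH_X^{\rm red}$ is nonsingular. It would be good to have closed formulas for $\omega$ and $\gamma$, as in \cite{CG}, and to know the least genus of a mirror of each sporadic surface.

\subsection{Structure of the paper}

Section~\ref{sec:hyp} contains the definitions, part (A) of the main Theorem, and the Johnson--Koll\'ar examples. Part (B) is proved in Section~\ref{sec:main}. Sections~\ref{sec:ci} and~\ref{sec:127} prove Theorems~\ref{thm:ci} and~\ref{thm:127}; the second of these does not use the main Theorem.

\section{Fano toric hypersurfaces and mirror symmetry}
\label{sec:hyp}

\subsection{LG models and singularities}
\label{sec:notion}

We use the notion of mirror of \cite{CG}.

\begin{dfn}
An \emph{LG model} of dimension $n$ is a tuple $(Y,w,\omega,\gamma)$ consisting of:
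\begin{enumerate}[(i)]
\item a smooth quasi-projective variety $Y$ of pure dimension $n$;
\item a morphism $w\colon Y\to\CC^\times$, with fibres $Y_\alpha$;
\item an algebraic family of regular $(n-1)$-forms $\omega_\alpha$ on the fibres over the regular values;
\item a flat, single-valued family of classes $\gamma_\alpha\in H_{n-1}(Y_\alpha,\QQ)$ over a small punctured disk $\DD^\times$ centred at $0$.
\end{enumerate}
Its \emph{period} is $\int_{\gamma_\alpha}\omega_\alpha$. It is a \emph{mirror} of $X$ if $n=\dim X$ and its period is $\widehat I_X$.
\end{dfn}

\begin{rem}
Corollary~\ref{cor} follows from the main Theorem. The functions $\xi_i$ identify the torus in \eqref{eq:Y} with $(\prod\xi_i^{a_i}=\kappa^{-1})$, which gives the equations. Integration of $\omega$ maps the local system generated by $\gamma$ onto $\HH_X^{\rm red}$. Poincar\'e duality and semisimplicity \cite[4.2.6]{D2} then make $\HH_X^{\rm red}$ a direct summand of $R^{n-1}w_\star\CC$.
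\end{rem}

Let $P(x_1,\dots,x_N)$ be the equation of $X$. We call $X$ \emph{log canonical} if the pair $(\CC^N,(P=0))$ is log canonical away from the irrelevant locus. This holds when $X$ is quasismooth, since $(P=0)$ is then nonsingular there.

Recall that a $\QQ$-divisor $\sum m_iD_i$ has the polytope $\{\mu\in\RR^{n+1}: m_i+\langle\mu,v_i\rangle\geq0\ \text{for all}\ i\}$. If the divisor is ample, the normal fan of this polytope is the fan of $\PP$. The monomials of class $L$ have exponents $l_i+\langle\mu,v_i\rangle$, where $\mu$ is a lattice point of the polytope of $L$. The next proof adapts the familiar Newton polyhedron test for log canonicity, \emph{see} \cite{How}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(A)]
Let $\mathcal E$ be the set of exponents of the monomials of $P$. It suffices to show that $\one\in\operatorname{conv}(\mathcal E)+\RR_{\geq0}^N$. Indeed, some rational convex combination of $\mathcal E$ is then at most $\one$ in each coordinate, and we clear denominators.

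If this fails, there is $q\in\QQ_{\geq0}^N$ with $q\cdot(\one-e)<0$ for all $e\in\mathcal E$. Let $\sigma$ be a maximal cone containing $\sum q_iv_i$, and write this vector as $\sum q_i'v_i$, with $q'\in\QQ^N_{\geq0}$ supported on the rays of $\sigma$. Let $\mu$ be the vertex of the polytope of $A$ that corresponds to $\sigma$. Since $\sum(q_i-q_i')v_i=0$,
\[
(q-q')\cdot(\one-e)=\sum_i(q_i-q'_i)\bigl(1-l_i+\langle\mu,v_i\rangle\bigr)=\sum_{v_i\notin\sigma}q_i\bigl(1-l_i+\langle\mu,v_i\rangle\bigr)\geq0 .
\]
Hence $q'\cdot(\one-e)<0$ for all $e\in\mathcal E$. So the monomial valuation with weights $q'$ has negative log discrepancy for $(\CC^N,(P=0))$. Its centre is not contained in the irrelevant locus, because $q'$ is supported on a cone. This is a contradiction.
\end{proof}

\subsection{The Johnson--Koll\'ar surfaces}
\label{sec:JK}

\paragraph{The series}
For the weights $(2,2k+1,2k+1,4k+1)$ take the two monomials $x_1x_4^2$ and $x_2^2x_3^2$. With $\sigma=\xi_2+\xi_3$ we have
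\[
G_1=(1-\xi_1-2\xi_4)b_1+(1-2\sigma)b_2,\qquad G_2=b_1b_2-\xi_4b_1^2-\sigma b_2^2,
\]
and therefore, up to sign,
\[
R=(1-4\sigma\xi_4)(1-\xi_1-\sigma-\xi_4)+\sigma\xi_1^2 .
\]
On the curve of Corollary~\ref{cor} consider the rational functions
\[
\tau=\xi_2\xi_3\xi_4^2,\qquad \rho=\frac{1-2\sigma\xi_1-4\sigma\xi_4}{1-2\sigma},\qquad z=\frac{\alpha(\xi_2-\xi_3)\xi_4}{\rho^3}.
\]
The equations of the curve give $\rho^2=1-4\sigma\xi_4=\alpha/(4\tau^{2k+1}+\alpha)$. Since $(\xi_2-\xi_3)^2\xi_4^2=(\sigma\xi_4)^2-4\tau$, we find
\[
\alpha z^2=\tau\,(4\tau^{2k+1}+\alpha)\bigl(\tau^{4k+1}-4(4\tau^{2k+1}+\alpha)^2\bigr).
\]
This is exactly the hyperelliptic pencil of \cite{CG}.

\paragraph{The sporadic families}
In this paragraph $x,y,z,t$ denote the coordinates, in the order of the weights. Six of the $22$ families in \cite[Theorem~8]{JK} have $a_1=1$, and for these $yzt$ is a nef partition. The table gives a fractional nef partition for each of the other sixteen, and so determines the equation of a mirror. An exponent outside a bracket counts repetitions of the monomial inside.
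\[
\begin{array}{l|c|c|l}
\text{weights}&d&r&\text{monomials}\\\hline
2,3,5,9&18&2&(t^2)(xy^2z^2)\\
3,3,5,5&15&3&(x^3y^2)(z^2t)(zt^2)\\
3,5,7,11&25&3&(xt^2)(z^2t)(xy^3z)\\
3,5,7,14&28&3&(t^2)(z^2t)(x^2y^3z)\\
3,5,11,18&36&3&(t^2)(xz^3)(xy^3t)\\
5,14,17,21&56&10&(yt^2)^5(xz^3)^3(y^4)(x^5yz)\\
5,19,27,31&81&10&(yt^2)^5(z^3)^3(xy^4)(x^7yz)\\
5,19,27,50&100&10&(t^2)^5(yz^3)^3(xy^5)(x^7y^2z)\\
7,11,27,37&81&7&(xt^2)^3(z^3)^2(y^4t)(x^3y^3z)\\
7,11,27,44&88&7&(t^2)^3(xz^3)^2(y^4t)(x^4y^3z)\\
9,15,17,20&60&9&(t^3)^3(xz^3)^3(y^4)^2(x^5y)\\
9,15,23,23&69&9&(t^3)^3(z^3)^3(xy^4)^2(x^6y)\\
11,29,39,49&127&11&(yt^2)^3(z^2t)^5(xy^4)^2(x^8z)\\
11,49,69,128&256&22&(t^2)^{11}(yz^3)^7(xy^5)^3(x^{17}z)\\
13,23,35,57&127&13&(xt^2)^4(z^2t)^5(y^4z)^3(x^8y)\\
13,35,81,128&256&26&(t^2)^{13}(xz^3)^7(y^5z)^5(x^{17}y)
\end{array}
\]

\section{Proof of the main Theorem}
\label{sec:main}

Fix a fractional nef partition. We first construct the varieties involved, then deduce part (B) from a sequence of lemmas, and finally prove the lemmas. Since $A$ is ample we can also fix $\nu\in\QQ^{n+1}$ with
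\begin{equation}
\label{eq:nu}
\varepsilon_i=1-l_i+\langle\nu,v_i\rangle>0\quad\text{for all } i.
\end{equation}

\paragraph{The family of dimension $n+2$}
Let $\TT$ be the torus with coordinates $y_1,\dots,y_{n+1},u$, and put
\[
\xi_i=u^{l_i-1}y^{v_i},\qquad f=u\Bigl(\sum_i\xi_i-1\Bigr),\qquad
\Omega=du\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_{n+1}}{y_{n+1}},\qquad
\Omega_\alpha=\frac{\alpha\,\Omega}{(1-\alpha f)^2}.
\]
Let $W_\alpha=(\alpha f=1)\subset\TT$. The Newton polytope $\Delta$ of $1-\alpha f$ is the convex hull of the distinct points $0$, $p_0=(0,1)$ and $p_i=(v_i,l_i)$, $1\leq i\leq N$. Choose a smooth projective toric variety $\overline\TT\supset\TT$ whose fan refines the normal fan of $\Delta$, and let $\overline W_\alpha$ be the closure of $W_\alpha$. By Lemma~\ref{lem:smooth}, for $\alpha$ in a Zariski open set $U\subset\CC^\times$ the variety $\overline W_\alpha$ is smooth and we can define
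\[
\eta_\alpha=(2\pi\ii)^{-n}\Res[\Omega_\alpha]\in H^{n+1}(\overline W_\alpha,\CC).
\]
This is an algebraic section of the de Rham bundle over $U$.

Write $e_{ki}=l_i+\langle\mu_k,v_i\rangle$ with $\mu_k\in\ZZ^{n+1}$, and let $t\in(\CC^\times)^r$ act on $\TT$ by
\[
t\cdot(y,u)=\bigl(t_1^{\mu_1}\cdots t_r^{\mu_r}\,y,\ t_1\cdots t_r\,u\bigr).
\]
The monomial $u^{l_i}y^{v_i}$ is multiplied by $\prod_kt_k^{e_{ki}}$. Hence for all $z\in\TT$
\begin{equation}
\label{eq:action}
f(t\cdot z)=-u(z)\,G(\xi(z);t).
\end{equation}

\paragraph{The family $Y$}
Let $S=(R(\xi)=0)\subset\TT$, with its reduced structure. We claim that $S\neq\TT$. The forms $G_j(0;b)$ are the elementary symmetric functions, so $R(0)\neq0$. At the point $(y,u)=(s^\nu,s^{-1})$, $s>0$, we have $\xi_i=s^{\varepsilon_i}$, which tends to $0$ with $s$. This proves the claim, and so $S$ has pure dimension $n+1$.

Let $\widetilde S$ be a projective resolution of the closure in $\overline\TT\times\PP^1$ of the graph of $1/f\colon S\to\PP^1$. Let $S^\circ\subset\widetilde S$ be the preimage of $\TT$. For all but finitely many $\kappa$, the variety $Y^\circ=S^\circ\cap(u=\kappa)$ is smooth of pure dimension $n$ and birational to $S\cap(u=\kappa)$. Fix such a $\kappa$, and let $\overline Y\supset Y^\circ$ be a projective resolution of the closure of $Y^\circ$ in $\widetilde S$.

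Shrink $U$ so that $\widetilde S$ and $\overline Y$ are smooth over $U$, with fibres $\widetilde S_\alpha$ and $Y_\alpha$ birational to $S\cap W_\alpha$ and to \eqref{eq:Y} respectively. Let $w\colon Y\to U$ be the restriction of $\overline Y$. We obtain families of morphisms of smooth projective varieties
\[
Y_\alpha\xrightarrow{\ j\ }\widetilde S_\alpha\xrightarrow{\ \iota\ }\overline W_\alpha
\]
of dimensions $n-1$, $n$ and $n+1$.

\paragraph{Three facts from Hodge theory}
\begin{enumerate}[(H1)]
\item Polarisable rational variations of Hodge structure (VHS) on $U$ form a semisimple category. Thus for every morphism $a$ there is a morphism $a'$ in the opposite direction with $aa'a=a$. For variations coming from smooth projective families, these morphisms are algebraic on the de Rham bundles, because the Gauss--Manin connection has regular singularities \cite{D1}.
\item Let $M$ be smooth and projective of dimension $n+2$, and let $Z\subset M$ be a smooth divisor. The residue of an $(n+2)$-form that is regular off $Z$, with at most a double pole along $Z$, lies in $F^nH^{n+1}(Z,\CC)$ \cite[3.1.11]{D2}.
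\item Let $g\colon M'\to M$ be a morphism of smooth projective varieties. The kernel of $H^\bullet(M)\to H^\bullet(M\setminus g(M'))$ is the image of the Gysin map $g_\star$ \cite[8.2.8]{D3}.
\end{enumerate}

\paragraph{Proof of Theorem~\ref{thm:main}(B)}
Let $E$ range over the toric divisors of $\overline\TT$. Let $B_\alpha\subset H^{n+1}(\overline W_\alpha,\QQ)$ be the sum of the Gysin images from the smooth divisors $E\cap\overline W_\alpha$. Its orthogonal complement $V_\alpha$ consists of the classes that restrict to zero on all these divisors. An ample class on $\overline\TT$ is a combination of the $E$, so $V_\alpha$ is a Hodge substructure of the primitive cohomology. The intersection form is therefore nondegenerate on $V_\alpha$, and
\[
H^{n+1}(\overline W_\alpha,\QQ)=V_\alpha\oplus B_\alpha
\]
as VHS. The holomorphic $(n+2)$-form $\Omega_\alpha$ restricts to zero on each $E\setminus\overline W_\alpha$. Residues commute with transversal restriction, so $\eta_\alpha\in V_\alpha\otimes\CC$. By (H2), $\eta_\alpha\in F^n$.

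By Lemma~\ref{lem:exact}, $\eta_\alpha$ vanishes on $W_\alpha\setminus S$. By (H3) it lies in the sum of $B_\alpha\otimes\CC$ and the image of $\iota_\star$. Hence it lies in the complexified image of the morphism of VHS
\[
a=\mathrm{pr}_{V}\circ\iota_\star\colon H^{n-1}(\widetilde S_\alpha,\QQ)\longrightarrow H^{n+1}(\overline W_\alpha,\QQ)(1).
\]
Take $a'$ as in (H1) and put $\widetilde\omega=a'(\eta)$. Then $a(\widetilde\omega)=\eta$, and $\widetilde\omega_\alpha\in F^{n-1}$ is a holomorphic $(n-1)$-form on $\widetilde S_\alpha$. Define
\[
\omega_\alpha=j^\star\widetilde\omega_\alpha\in H^0(Y_\alpha,\Omega^{n-1}_{Y_\alpha}).
\]
This depends algebraically on $\alpha\in U$.

By (H1) again, there is a morphism of VHS $g\colon H^{n-1}(Y_\alpha,\QQ)\to H^{n-1}(\widetilde S_\alpha,\QQ)$ with $j^\star gj^\star=j^\star$. The class $g(\omega)-\widetilde\omega$ lies in $F^{n-1}\cap\ker j^\star$, which is zero by Lemma~\ref{lem:slice}. So $ag(\omega)=\eta$. Let $\delta$ be the family of cycles of Lemma~\ref{lem:cycle}, and let $\gamma$ be its image under the transpose of $ag$. Then $\gamma$ is rational, flat and single-valued on $\DD^\times$, and
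\[
\int_{\gamma_\alpha}\omega_\alpha=\langle\eta_\alpha,\delta_\alpha\rangle=\widehat I_X(\alpha).
\]
This completes the proof. \qed

\begin{rem}
The variety $Y$ may be disconnected. For $n\geq2$ a connected mirror is obtained as follows. Take a connected component of the fibre product over $U$ of the components of $Y$, cut it down to dimension $n$ by general hyperplanes, and shrink $U$. By the K\"unneth and Lefschetz theorems, $H^{n-1}(Y_\alpha)$ injects into the cohomology of the new fibres. By (H1), $\omega$ and $\gamma$ carry over.
\end{rem}

\begin{lem}
\label{lem:smooth}
For all but finitely many $\alpha$, the variety $\overline W_\alpha$ is smooth and transverse to all torus orbits. The form $\Omega_\alpha$ is regular on $\overline\TT\setminus\overline W_\alpha$ and has a double pole along $\overline W_\alpha$.
\end{lem}

\begin{proof}
For a cocharacter $(\mu,h)$ of $\TT$, let $\ell$ be the affine function with linear part $(\mu,h)$ and minimum $0$ on $\Delta$. Then $h=\ell(p_0)-\ell(0)$ and
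\begin{equation}
\label{eq:ell}
0\leq\ell(p_i)=\ell(p_0)\,l_i+\ell(0)(1-l_i)+\langle\mu,v_i\rangle\qquad(1\leq i\leq N).
\end{equation}

Take $(\mu,h)$ in the relative interior of a cone of the fan of $\overline\TT$. On the corresponding orbit, $\overline W_\alpha$ is defined by those terms of $1-\alpha f$ whose exponents lie in $(\ell=0)$. If $\ell(0)=0$, this equation is $\alpha f'=1$, with $f'$ a regular function on the orbit that does not depend on $\alpha$. It is smooth for general $\alpha$.

If $\ell(0)>0$, then $\ell(p_0)L+\ell(0)A$ is ample, and by \eqref{eq:ell} the point $\mu$ lies in its polytope. The $v_i$ with $\ell(p_i)=0$ therefore lie in one cone of the fan of $\PP$, and are linearly independent. So these $p_i$, together with $p_0$, are linearly independent. A Laurent polynomial with affinely independent exponents has no singular zero on the torus. This proves the first assertion.

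Now let $(\mu,h)$ be the primitive generator of a ray. Along the corresponding divisor, $u$ has order $\ell(p_0)-\ell(0)$ and $1-\alpha f$ has order $-\ell(0)$. Hence $\Omega_\alpha$ has order $\ell(p_0)+\ell(0)-1$. If this were negative, then $\ell(p_0)=\ell(0)=0$, so $h=0$ and $\langle\mu,v_i\rangle\geq0$ for all $i$. The fan of $\PP$ is complete, so $\mu=0$, a contradiction.
\end{proof}

\begin{lem}
\label{lem:cycle}
There is a flat, single-valued family $\delta_\alpha\in H_{n+1}(\overline W_\alpha,\QQ)$, $\alpha\in\DD^\times$, such that $\langle\eta_\alpha,\delta_\alpha\rangle=\widehat I_X(\alpha)$.
\end{lem}

\begin{proof}
By \eqref{eq:fano}, the polytopes of $L$ and $A$ have positive dimension. We can therefore choose $\mu^-,\mu^+\in\QQ^{n+1}$ with
\[
l_i+\langle\mu^-,v_i\rangle\geq0,\qquad l_i+\langle\mu^+,v_i\rangle\leq1\qquad\text{for all }i,
\]
such that neither $(\mu^-,1)$ nor $-(\mu^+,1)$ lies on a ray of the fan of $\overline\TT$. Let $\Gamma_\alpha\cong(0,\infty)\times(S^1)^{n+1}$ be the chain given, for $s\in(0,\infty)$, by
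\[
u=s/\alpha,\qquad |y|=|\alpha|^\nu s^{\mu^-}\ \ (s\leq1),\qquad |y|=|\alpha|^\nu s^{\mu^+}\ \ (s\geq1),
\]
where absolute values are taken coordinatewise. On $\Gamma_\alpha$ we have $1-\alpha f=1+s-Q$, with $Q=\sum_i\alpha^{1-l_i}s^{l_i}y^{v_i}$. The $i$th term of $Q$ has modulus at most $|\alpha|^{\varepsilon_i}\max(1,s)$. Take $\alpha$ so small that $\sum|\alpha|^{\varepsilon_i}\leq1/2$. Then $|1-\alpha f|$ is at least half the modulus of its largest term. The ratio of these two quantities extends continuously to $\overline\TT$ and vanishes on $\overline W_\alpha$. So the closure of $\Gamma_\alpha$ misses $\overline W_\alpha$.

As $s\to0$ or $s\to\infty$, the chain converges into an orbit of codimension at least $2$, and it is smooth up to the boundary when parametrised by a suitable root of $s^{\pm1}$. Its two boundary $(n+1)$-cycles are thus supported on compact tori of real dimension at most $n$. They bound chains in these tori, and such chains contribute nothing to integrals of $(n+2)$-forms. Adding them makes $\Gamma_\alpha$ a cycle in $\overline\TT\setminus\overline W_\alpha$. It is the translate of a fixed cycle by $(|\alpha|^\nu,\alpha^{-1})\in\TT$, so its class is flat and single-valued on $\DD^\times$.

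Since $|Q|\leq(1+s)/2$, we may integrate the series $(1+s-Q)^{-2}=\sum_k(k+1)Q^k(1+s)^{-k-2}$ term by term. Writing $|\beta|=\sum\beta_i=L\cdot\beta+A\cdot\beta$, and using Euler's beta integral, we obtain
\[
\frac1{(2\pi\ii)^{n+1}}\int_{\Gamma_\alpha}\Omega_\alpha
=\sum_\beta\frac{(|\beta|+1)!}{\beta_1!\cdots\beta_N!}\,\alpha^{A\cdot\beta}\int_0^\infty\frac{s^{L\cdot\beta}\,ds}{(1+s)^{|\beta|+2}}
=\widehat I_X(\alpha).
\]

Next, $\Gamma_\alpha$ is zero in $H_{n+2}(\overline\TT,\QQ)$. Indeed, the cohomology ring of $\overline\TT$ is generated by the curvature forms of line bundles with metrics invariant under the compact torus. In logarithmic polar coordinates $(\rho,\vartheta)$ on $\TT$, such a form is a combination of the $d\rho_k\wedge d\vartheta_{k'}$. On $\Gamma_\alpha$ all the $\rho_k$ are functions of $s$, so a product of two or more of these forms vanishes there. As $n+2\geq3$, this proves the assertion.

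By the exact sequence
\[
H_{n+1}(\overline W_\alpha,\QQ)\xrightarrow{\ \text{tube}\ }H_{n+2}(\overline\TT\setminus\overline W_\alpha,\QQ)\longrightarrow H_{n+2}(\overline\TT,\QQ),
\]
$\Gamma_\alpha$ is a tube. The first term is a semisimple local system on $U$ \cite[4.2.6]{D2}, so the tube map has a flat section over its image. Let $\delta_\alpha$ be the image of $\Gamma_\alpha$ under this section. Leray's formula $\int_{\Gamma_\alpha}\Omega_\alpha=2\pi\ii\,\langle\Res[\Omega_\alpha],\delta_\alpha\rangle$ gives the result.
\end{proof}

For the next lemma, let $h$ be a polynomial of degree at most $r$ on $\CC^r$. Write $h(t+b)=\sum_{j=0}^rh_j(t;b)$, with $h_j$ homogeneous of degree $j$ in $b$. Let $C_k(t;b)$ be the cofactor of the $(1,k)$ entry of the matrix $(\partial h_j/\partial b_k)_{1\leq j,k\leq r}$. On the open set of those $t$ for which $b=0$ is the only common zero of $h_1,\dots,h_r$, define a Grothendieck residue
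\[
\theta^h_k(t)=\frac1{r!}\Res_{b=0}\frac{C_k(t;b)\,db_1\wedge\dots\wedge db_r}{h_1\cdots h_r}.
\]
It is an integral over a compact cycle $(|h_j|=\epsilon_j)_j$, which can be kept fixed under small changes of $t$ and $h$ \cite[Chapter~5]{GH}. In particular it is holomorphic in $t$ and in the coefficients of $h$.

\begin{lem}
\label{lem:field}
\begin{enumerate}[(1)]
\item $\sum_k\theta_k^h\,\partial h/\partial t_k=1$.
\item $\sum_k\partial\theta_k^h/\partial t_k=0$.
\item If $\widetilde h(t)=h(\tau t)$ with $\tau\in(\CC^\times)^r$, then $\theta^h_k(\tau t)=\tau_k\,\theta_k^{\widetilde h}(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivatives of $h(t+b)$ in $t_k$ and in $b_k$ agree. Comparing homogeneous parts gives
\begin{equation}
\label{eq:shift}
\frac{\partial h_{j+1}}{\partial b_k}=\frac{\partial h_j}{\partial t_k}\quad(0\leq j<r),\qquad\frac{\partial h_r}{\partial t_k}=0 .
\end{equation}
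By the case $j=0$, the sum $\sum_kC_k\,\partial h/\partial t_k$ is the Jacobian of $h_1,\dots,h_r$ with respect to $b$. Its residue is the intersection multiplicity of these forms at $b=0$, which is $1\cdot2\cdots r$. This proves (1).

Write $dt=dt_1\wedge\dots\wedge dt_r$. By the cases $1\leq j<r$ of \eqref{eq:shift}, the contraction of $dt$ with $\sum C_k\,\partial/\partial t_k$ is $d_th_1\wedge\dots\wedge d_th_{r-1}$. So the contraction of $dt$ with $\sum\theta^h_k\,\partial/\partial t_k$ is, up to a constant, the integral with respect to $b$, over a locally fixed cycle, of
\[
\frac1{h_r}\,\frac{d_th_1}{h_1}\wedge\dots\wedge\frac{d_th_{r-1}}{h_{r-1}} .
\]
This form is $d_t$-closed, because $h_r$ does not depend on $t$. This proves (2).

Finally, $\widetilde h_j(t;b)=h_j(\tau t;\tau b)$ and $\widetilde C_k(t;b)=\tau_k^{-1}\tau_1\cdots\tau_r\,C_k(\tau t;\tau b)$. The substitution $b\mapsto\tau b$ in the residue gives (3).
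\end{proof}

\begin{lem}
\label{lem:exact}
The form $\Omega_\alpha$ is exact on $\TT\setminus(S\cup W_\alpha)$. Hence $\eta_\alpha$ restricts to zero on $W_\alpha\setminus S$.
\end{lem}

\begin{proof}
For $z\in\TT$ put $h^z(t)=f(t\cdot z)$. By \eqref{eq:action} this is a polynomial of degree at most $r$. By the definition of $R$, the functions $c_k(z)=\theta_k^{h^z}(\one)$ are defined and holomorphic on $\TT\setminus S$. Since $h^{\tau\cdot z}(t)=h^z(\tau t)$, Lemma~\ref{lem:field}(3) gives $\theta_k^{h^z}(\tau)=\tau_k\,c_k(\tau\cdot z)$ for $\tau$ near $\one$.

Let $\lambda_k$ be the vector field on $\TT$ that generates the action of $t_k$. At $\tau=\one$, parts (1) and (2) of Lemma~\ref{lem:field} become
\[
\sum_kc_k\,\lambda_kf=1,\qquad\sum_k(c_k+\lambda_kc_k)=0 .
\]
Let $\psi$ be the contraction of $\Omega$ with $\sum c_k\lambda_k$. The first identity says that $df\wedge\psi=\Omega$. The action of $t_k$ multiplies $\Omega$ by $t_k$, so the Lie derivative of $\Omega$ along $\lambda_k$ is $\Omega$. The second identity then says that $d\psi=0$. Therefore
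\[
\Omega_\alpha=d\Bigl(\frac{\psi}{1-\alpha f}\Bigr).
\]
The last assertion holds because residues commute with restriction to open sets.
\end{proof}

\begin{lem}
\label{lem:slice}
For $\alpha\in U$, the map $j^\star\colon H^0(\widetilde S_\alpha,\Omega^{n-1})\to H^0(Y_\alpha,\Omega^{n-1})$ is injective.
\end{lem}

\begin{proof}
Let $M$ be a connected component of $\widetilde S_\alpha$, birational to the irreducible component $M'$ of $S\cap W_\alpha$. The pairs $(z,b)\in M'\times(\CC^r\setminus0)$ with $G_1(\xi(z);b)=\dots=G_r(\xi(z);b)=0$ form a variety that maps onto $M'$. Choose in it a smooth irreducible locally closed subvariety $\mathcal B$ that dominates $M'$.

For $(z,b)\in\mathcal B$, the function $f$ is constant on the curve $s\mapsto(\one+sb)\cdot z$, by \eqref{eq:action}. This curve also lies in $S$. Indeed, seen from its point $z'=(\one+s_0b)\cdot z$, it is the curve $s\mapsto(\one+sb')\cdot z'$ with $b_k'=b_k/(1+s_0b_k)$. Since $f$ is constant on it, $b'$ is a nonzero common zero of $G_1(\xi(z');\cdot),\dots,G_r(\xi(z');\cdot)$. The curves therefore sweep out an irreducible subset of $S\cap W_\alpha$ that contains a dense subset of $M'$. They define a dominant rational map
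\[
\varphi\colon\mathcal B\times\PP^1\dashrightarrow M .
\]
As $M$ is projective, $\varphi$ is defined in codimension one.

Let $\chi$ be a nonzero holomorphic form on $M$. Then $\varphi^\star\chi$ is a nonzero regular form on $\mathcal B\times\PP^1$, so it is the pullback of a nonzero form on $\mathcal B$. On each of our curves, $u=u(z)\prod_k(1+sb_k)$ is a nonconstant polynomial in $s$. Hence the divisor $(u=\kappa)$ of $\mathcal B\times\PP^1$ has a component $\Sigma$ that dominates $\mathcal B$, and $\varphi^\star\chi$ is nonzero on $\Sigma$. Since $\kappa\neq0$, the factors $1+sb_k$ are nonzero at the general point of $\Sigma$, so $\varphi$ maps this point into $Y^\circ\cap M$. It follows that $\chi$ does not restrict to zero on $Y^\circ\cap M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ci}}
\label{sec:ci}

Say that a sequence $(c_k)_{k\geq0}$ is \emph{realised in dimension $n$} if $\sum c_k\alpha^k$ is the period of an LG model of dimension $n$.

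\paragraph{Proof of Theorem~\ref{thm:ci}}
Put $m_j=\sum_{i\in J_j}a_i-d_j$. Comparing degrees gives $m_j\geq0$. Suppose that $m_j>0$ and $|J_j|\leq2$. Then the product of the $r_j$ monomials has fewer than $2r_j$ linear factors, so one of the monomials is a variable $x_i$. We replace $J_j$ by $\{i\}$, which makes $m_j=0$. Thus we may assume that $|J_j|\geq3$ whenever $m_j>0$. Let $q$ be the number of $j$ with $m_j>0$, and let $J_0$ be the complement of $\bigcup J_j$. The $k$th coefficient of our series is
\[
\frac{(i_Xk)!}{\prod_j(m_jk)!\prod_{i\in J_0}(a_ik)!}\cdot\prod_{j=1}^c\frac{(d_jk)!\,(m_jk)!}{\prod_{i\in J_j}(a_ik)!}.
\]

By Lemma~\ref{lem:product}(3), the first factor is realised in dimension $q+|J_0|-1$, and a factor with $m_j=0$ is realised in dimension $|J_j|-1$. When one of these numbers is zero, the factor equals $1$ and we omit it. If $m_j>0$, divide $d_j$ and the weights $a_i$, $i\in J_j$, by the greatest common divisor of these weights, and apply Theorem~\ref{thm:main}(B). The $j$th factor is the coefficient of $\alpha^{m_jk}$ in the resulting series \eqref{eq:I}. By Lemma~\ref{lem:product}(2) it is realised in dimension $|J_j|-2$.

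These dimensions add up to $N-c-1=n$, so by Lemma~\ref{lem:product}(1) the product is realised in dimension $n$. Finally, pull the LG model back along $\alpha\mapsto\alpha^{i_X}$. \qed

\begin{lem}
\label{lem:product}
\begin{enumerate}[(1)]
\item If $(c_k)$ and $(c_k')$ are realised in dimensions $n$ and $n'$, then $(c_kc_k')$ is realised in dimension $n+n'$.
\item If $(c_k)$ is realised in dimension $n$, then so is $(c_{mk})$ for every integer $m\geq1$.
\item For positive integers $b_1,\dots,b_p$ with $p\geq2$, the sequence $\bigl(\sum b_ik\bigr)!/\prod(b_ik)!$ is realised in dimension $p-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be smooth and quasi-projective of dimension $n$, and let $w\colon Y\to\CC^\times$ be a morphism. After removing the singular fibres, relative $(n-1)$-forms $\omega$ correspond to $n$-forms $\Theta=\frac{dw}{2\pi\ii w}\wedge\omega$. Over a small punctured disk $w$ is a locally trivial fibration. By the Wang sequence, for small $\epsilon$, intersection with a fibre maps $H_n((|w|=\epsilon),\QQ)$ onto the monodromy invariant part of $H_{n-1}(Y_\alpha,\QQ)$. If $\Sigma$ maps to $\gamma$, then
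\[
\int_\Sigma w^{-k}\,\Theta=\frac1{2\pi\ii}\oint_{|\alpha|=\epsilon}\Bigl(\int_{\gamma_\alpha}\omega_\alpha\Bigr)\frac{d\alpha}{\alpha^{k+1}}\qquad(k\in\ZZ).
\]
Put $c_k=0$ for $k<0$. It follows that $(c_k)$ is realised in dimension $n$ if and only if there are $Y,w,\Theta$ and, for arbitrarily small $\epsilon$, a rational cycle $\Sigma$ in $(|w|=\epsilon)$ with $\int_\Sigma w^{-k}\Theta=c_k$ for all $k\in\ZZ$.

For (1), take $Y\times Y'$, $ww'$, $\Theta\wedge\Theta'$ and $\Sigma\times\Sigma'$. For (2), replace $w$ by $w^m$. For (3), it suffices by (1) to treat $p=2$. Take $Y=\CC\setminus\{0,-1\}$, $w=y^{b_1}(1+y)^{-b_1-b_2}$, $\Theta=dy/(2\pi\ii y)$, and for $\Sigma$ the small loop around $0$ on which $|w|=\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:127}}
\label{sec:127}

\paragraph{Notation}
Put $p=127$ and $\zeta=e^{2\pi\ii/p}$, and suppose that the family exists. By \cite{BH}, the monodromy group of $\HH_X^{\rm red}$ is generated by the local monodromy $M_\infty$ at infinity and an element $M_0$ such that $M_0-M_\infty$ has rank one. Their characteristic polynomials are
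\[
q_\infty(x)=\frac{x^p-1}{x-1},\qquad q_0(x)=\frac{\prod_i(x^{a_i}-1)}{(x-1)^2}.
\]
So the curves have genus $63$. The Hermitian form $H(v,v')=\ii\int v\wedge\overline{v'}$ on $H^1(Y_\alpha,\CC)$ is nondegenerate and monodromy invariant. For $0<k<p$, let $s(k)$ be its sign on the $\zeta^k$-eigenline of $M_\infty$. With braces denoting fractional parts, put
\[
\phi(k)=\Bigl\{\frac{-k}p\Bigr\}+\sum_{i=1}^4\Bigl\{\frac{ka_i}p\Bigr\}=k+1-\sum_{i=1}^4\Bigl\lfloor\frac{ka_i}p\Bigr\rfloor .
\]

\paragraph{Proof of Theorem~\ref{thm:127}}
Lemmas~\ref{lem:sign} and~\ref{lem:limit} compute $s(k)$ in two ways. Changing the signs of $b_1,b_2,b_3$ replaces $\phi'$ by $3-\phi'$, so we may assume that $\phi=\phi'+1$. For the list of nonzero residues $\mathcal C=(a_1,\dots,a_4,-1,-b_1,-b_2,-b_3)$ this says that
\[
\sum_{c\in\mathcal C}\Bigl(\Bigl\{\frac{kc}p\Bigr\}-\frac12\Bigr)=0\qquad(0<k<p).
\]
Multiply by $\overline\chi(k)$, where $\chi$ is an odd Dirichlet character modulo $p$, and sum over $k$. We get $B_{1,\overline\chi}\sum_{c}\chi(c)=0$. The generalised Bernoulli number $B_{1,\overline\chi}$ is nonzero, so $\sum_c\chi(c)=0$ for every odd $\chi$. Hence each residue occurs in $\mathcal C$ as often as its negative, and $\mathcal C$ splits into four opposite pairs. One of these pairs lies within $(a_1,\dots,a_4,-1)$. This is impossible, since $1<a_i<p/2$ for all $i$. \qed

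\begin{lem}
\label{lem:sign}
We have $\phi(k)\in\{2,3\}$, and $s(k)(-1)^{\phi(k)}$ is independent of $k$.
\end{lem}

\begin{proof}
Let $\tau_i=\{ka_i/p\}>0$. For a monomial $x^e$ of degree $p$, the number $e\cdot\tau$ is a positive integer. Summing over the fractional nef partition of Section~\ref{sec:JK} gives $\sum\tau_i\geq1$, so $\phi(k)\geq2$. Since $\phi(k)+\phi(p-k)=5$, the first assertion follows.

The map $M_\infty^{-1}M_0$ preserves $H$ and differs from the identity by a map of rank one. So it has the form $v'\mapsto v'+cH(v',v)v$, with $c\neq0$. Decompose $v=\sum v_k$ along the eigenlines of $M_\infty$, which are mutually orthogonal. The determinant formula for a rank one perturbation gives
\[
\frac{q_0(x)}{q_\infty(x)}=1-c\sum_{k=1}^{p-1}\frac{\zeta^kH(v_k,v_k)}{x-\zeta^k}.
\]
Taking residues at $\zeta^k$, and using $\sum a_i-1=p$, we find
\[
-c\,H(v_k,v_k)=\frac{\prod_i(\zeta^{ka_i}-1)}{p\,(\zeta^k-1)}=\frac{(2\ii)^3}p\,(-1)^k\,\frac{\prod_i\sin(\pi ka_i/p)}{\sin(\pi k/p)} .
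\]
The sign of $\sin(\pi ka_i/p)$ is $(-1)^{\lfloor ka_i/p\rfloor}$, which proves the second assertion.
\end{proof}

\begin{lem}
\label{lem:limit}
There are $b_1,b_2,b_3\in(\ZZ/p)^\times$ with sum zero such that, putting $\phi'(k)=\sum_j\{kb_j/p\}\in\{1,2\}$, the number $s(k)(-1)^{\phi'(k)}$ is independent of $k$.
\end{lem}

\begin{proof}
Let $C$ be the stable limit of the family at $\alpha=\infty$, obtained after a cyclic base change. Let $g$ be the automorphism of $C$ induced by the monodromy. As $M_\infty$ has finite order, $C$ is of compact type. Thus $H^1(C)\cong H^1(Y_\alpha)$, compatibly with cup products, and $g$ acts as $M_\infty$.

Since $g^p$ acts trivially on $H^1(C)$, it preserves each component of positive genus. There are at most $63<p$ such components and $p$ is prime, so $g$ itself preserves each of them. As $q_\infty$ is irreducible over $\QQ$, there is only one such component $C'$, and it has genus $63$.

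Automorphisms of $C'$ act faithfully on $H^1$, so $g$ has order $p$ on $C'$. The quotient has genus $0$, because $q_\infty(1)\neq0$. By the Riemann--Hurwitz formula there are three branch points. Hence $C'$ is a curve $z^p=x^{b_1}(1-x)^{b_2}$ with $g^\star z=\zeta z$, where $b_1$, $b_2$ and $b_3=-b_1-b_2$ are nonzero modulo $p$. By the Chevalley--Weil formula, the $\zeta^k$-eigenline of $H^1(C',\CC)$ has type $(1,0)$ for one of the two values of $\phi'(k)$, and type $(0,1)$ for the other. The form $H$ is positive on $H^{1,0}$ and negative on $H^{0,1}$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM} F.~Beukers, H.~Cohen and A.~Mellit. Finite hypergeometric functions. \emph{Pure Appl. Math. Q.} 11 (2015), 559--589.

\bibitem{BH} F.~Beukers and G.~Heckman. Monodromy for the hypergeometric function ${}_nF_{n-1}$. \emph{Invent. Math.} 95 (1989), 325--354.

\bibitem{BEL} S.~Bloch, H.~Esnault and M.~Levine. Decomposition of the diagonal and eigenvalues of Frobenius for Fano hypersurfaces. \emph{Amer. J. Math.} 127 (2005), 193--207.

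\bibitem{CG} A.~Corti and G.~Gugiatti. Hyperelliptic integrals and mirrors of the Johnson--Koll\'ar del Pezzo surfaces. \emph{Trans. Amer. Math. Soc.} 374 (2021), 8603--8637. arXiv:1901.09026.

\bibitem{CGRV} A.~Corti, G.~Gugiatti and F.~Rodriguez Villegas. A Prym hypergeometric. arXiv:2210.14344.

\bibitem{D1} P.~Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Math. 163, Springer, 1970.

\bibitem{D2} P.~Deligne. Th\'eorie de Hodge, II. \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{D3} P.~Deligne. Th\'eorie de Hodge, III. \emph{Publ. Math. IH\'ES} 44 (1974), 5--77.

\bibitem{Giv} A.~Givental. A mirror theorem for toric complete intersections. In \emph{Topological field theory, primitive forms and related topics (Kyoto, 1996)}, Birkh\"auser, 1998, 141--175.

\bibitem{GH} P.~Griffiths and J.~Harris. \emph{Principles of algebraic geometry}. Wiley, 1978.

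\bibitem{Gug} G.~Gugiatti. \emph{Hypergeometric functions and new mirrors of Fano varieties}. PhD thesis, Imperial College London.

\bibitem{GRV} G.~Gugiatti and F.~Rodriguez Villegas. Hypergeometric local systems over $\QQ$ with Hodge vector $(1,1,1,1)$. arXiv:2401.13529.

\bibitem{HV} K.~Hori and C.~Vafa. Mirror symmetry. arXiv:hep-th/0002222.

\bibitem{How} J.~Howald. Multiplier ideals of monomial ideals. \emph{Trans. Amer. Math. Soc.} 353 (2001), 2665--2671.

\bibitem{JK} J.~M.~Johnson and J.~Koll\'ar. K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces. \emph{Ann. Inst. Fourier} 51 (2001), 69--79.

\bibitem{PS} V.~Przyjalkowski and C.~Shramov. Existence of weak Landau--Ginzburg models for weighted complete intersections. arXiv:2610.38727.

\bibitem{Ran} Z.~Ran. Cycles on Fermat hypersurfaces. \emph{Compositio Math.} 42 (1980/81), 121--142.

\bibitem{RV} F.~Rodriguez Villegas. Mixed Hodge numbers and factorial ratios. arXiv:1907.02722.

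\bibitem{Roi} A.~A.~Roitman. Rational equivalence of zero-dimensional cycles. \emph{Mat. Zametki} 28 (1980), 85--90.

\end{thebibliography}

\end{document}
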